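# A short proof of Aval's bound for lattice diagram polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Remove $k$ cells, in all possible ways, from the $s$-cell shadow of a cell in a Ferrers diagram of size $n+k$. Aval proved that the partial derivatives of the resulting lattice determinants span a space of dimension at most $\binom sk n!$. We prove this in half a page, using only the binomial theorem and a comparison of lowest-degree terms.

## 1. The theorem

A *cell* is a point $(p,q)\in\mathbb N^2$, lying in row $p$ and column $q$. Rows and columns are numbered from $0$, and cells are compared coordinatewise. A *diagram* is a finite set of cells. It is a *Ferrers diagram* if, together with any cell, it contains all smaller cells.

For a diagram $D=\{(p_1,q_1),\dots,(p_n,q_n)\}$, put
$$\Delta_D=\det\big(x_r^{p_l}y_r^{q_l}\big)_{r,l=1}^n\in\mathbb Q[x_1,\dots,x_n,y_1,\dots,y_n].$$
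The order of the cells affects only the sign. Let $M_D$ be the span of the partial derivatives $\partial^\alpha\Delta_D$ of all orders, including order $0$.

**Theorem.** *Let $\nu\subseteq\mu$ be Ferrers diagrams with $|\mu|=n+k$ and $|\mu\setminus\nu|=s$. Call a diagram $D$ admissible if $|D|=n$ and $\nu\subseteq D\subseteq\mu$. Then*
$$M=\sum_{D\text{ admissible}}M_D\qquad\text{satisfies}\qquad \dim M\le\binom sk\,n!.$$

The *shadow* of $(i,j)\in\mu$ is $\{(p,q)\in\mu:p\ge i,\ q\ge j\}$. Its complement $\nu$ in $\mu$ is a Ferrers diagram. For this $\nu$, the space $M$ is Aval's $M^k_{i,j}$, and the theorem is his main result [1, Theorem 3.1].

### Previous work

Garsia and Haiman proved the case $k=0$ by the method of orbit harmonics [6]. Bergeron, Bergeron, Garsia, Haiman and Tesler extended the method to one hole [4], and Aval extended it to $k$ holes in a shadow [1, 2].

F. Bergeron conjectured that equality holds for shadows [1, Conjecture 1]. For $k=0$ this is Haiman's $n!$ theorem [8], recently reproved by Griffeth [7]. The conjecture is not addressed here.

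The only earlier proof I know of the bound for general $k$ is Aval's. It has five ingredients:

1. the duality between derivative-closed spaces and their annihilating ideals;
2. the fact that the top-degree forms of the ideal of $N$ points span an ideal of codimension $N$;
3. the theorem of Garsia and Haiman that, for an orbit of $(n+k)!$ points attached to $\mu$, these forms annihilate $\Delta_\mu$;
4. a description of the annihilator of $M^k_{i,j}$, obtained by Laplace expansion in $2k$ additional variables;
5. an auxiliary polynomial relating that orbit to a second set of $\binom sk n!$ points.

The first three are quoted there from earlier work.

### What is new

The proof below uses none of these five ingredients and quotes no result. We write down a space $W$ spanned by $\binom sk n!$ explicit polynomials. We then show that replacing each $\partial_z$ by $(1+z)\partial_z$ turns a basis of $M$ into a linearly independent subset of $W$. The extension from shadows to arbitrary $\nu$ takes no extra work.

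Section 2 is the whole proof. Section 3 deduces Aval's two companion statements from it. An appendix, not needed for the theorem, recovers his explicit basis in one set of variables.

## 2. The proof

For a sequence of cells $T=(t_1,\dots,t_n)$, with $t_r=(p_r,q_r)$, put
$$u_T=\prod_{r=1}^n(1+x_r)^{p_r}(1+y_r)^{q_r}.$$
These products form a basis of the polynomial ring. Let $W$ be the span of those $u_T$ for which $T$ is an ordering of an admissible diagram. There are $\binom sk$ admissible diagrams, so $\dim W=\binom sk n!$.

**Step 1: if $D$ is admissible, then $\Delta_D\in W$.**

Expand $\Delta_D$ in the basis $(u_T)$ by writing each variable $z$ as $(1+z)-1$. Suppose that $u_T$ has a nonzero coefficient.

Exchanging $(x_r,y_r)$ with $(x_{r'},y_{r'})$, for $r\ne r'$, changes the sign of $\Delta_D$. Hence the cells $t_1,\dots,t_n$ are distinct. Also, $u_T$ occurs in the binomial expansion of some monomial of $\Delta_D$. Hence $D$ has an ordering $d_1,\dots,d_n$ with $t_r\le d_r$ for all $r$.

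Since $\mu$ and $\nu$ are Ferrers diagrams, the injection $d_r\mapsto t_r$ maps $D$ into $\mu$ and maps $\nu$ into $\nu$, hence onto $\nu$. So $\{t_1,\dots,t_n\}$ is admissible.

**Step 2: $\dim M\le\dim W$.**

For each of the $2n$ variables $z$, put $\theta_z=(1+z)\partial_z$. Every $u_T$ is an eigenvector of every $\theta_z$, so these operators commute and preserve $W$.

Choose a basis of $M$ consisting of derivatives $f_l=\partial^{\alpha_l}\Delta_{D_l}$, with each $D_l$ admissible. Each $f_l$ is homogeneous. Replace every $\partial_z$ by $\theta_z$ to get $g_l=\theta^{\alpha_l}\Delta_{D_l}$, which lies in $W$ by Step 1.

In $\theta_z=\partial_z+z\partial_z$, the first summand lowers degree by one and the second preserves it. Therefore
$$g_l=f_l+(\text{terms of higher degree}).\tag{1}$$
Suppose $\sum a_lg_l=0$ is a nontrivial relation, and let $d$ be the least degree of an $f_l$ with $a_l\ne0$. By (1), the degree-$d$ part of the relation is a nontrivial relation among the $f_l$, which is impossible. So the $g_l$ are linearly independent, and $\dim M\le\dim W=\binom sk n!$. $\qquad\blacksquare$

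**Origin of the ideas.** The sequences $T$ indexing $W$ are the tableaux that index Aval's second point set. Passing from a space to its lowest-degree terms is the "least map" of de Boor and Ron [5], who apply it to spaces of exponentials as a dual description of point evaluations. The $u_T$ are exponentials in the coordinates $\log(1+z)$. Step 2 is also akin to Hajós's classical lemma, that a nonzero polynomial with $N$ terms vanishes to order less than $N$ at $1$, and to Forbes's treatment of translated sparse polynomials [9]. The observation specific to lattice determinants is Step 1.

## 3. Two consequences of the proof

Let $S_n$ act by permuting the pairs $(x_r,y_r)$. The first consequence contains [1, Remark 4].

**Corollary 1.** *The $S_n$-module $M$ embeds in the direct sum of $\binom sk$ regular representations. If equality holds in the theorem, $M$ is isomorphic to that sum.*

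*Proof.* The group permutes the given basis of $W$ freely, with $\binom sk$ orbits, so $W$ is such a sum. Let $W_d$ consist of the elements of $W$ with no terms of degree less than $d$. Taking the degree-$d$ part identifies $W_d/W_{d+1}$ with a module of forms of degree $d$. By (1), this module contains the degree-$d$ part of $M$. So $M$ embeds in $\bigoplus_d W_d/W_{d+1}$, which is isomorphic to $W$ by Maschke's theorem. $\square$

Write $M(X)=M\cap\mathbb Q[x_1,\dots,x_n]$. Let $\mu_p$ and $\nu_p$ be the lengths of row $p$ of $\mu$ and $\nu$. Let $\mathcal C$ be the set of integer sequences $c=(c_p)$ with $\nu_p\le c_p\le\mu_p$ and $\sum_p c_p=n$, and put $c!=\prod_p c_p!$. The second consequence contains [1, Proposition 4.1], where the sum below appears as a count of row-increasing tableaux.

**Corollary 2.** $\displaystyle\dim M(X)\le\sum_{c\in\mathcal C}\frac{n!}{c!}$.

*Proof.* The derivatives $\partial^\alpha\Delta_D$ are homogeneous in the $y$ variables, so $M(X)$ has a basis $(f_l)$ consisting of such derivatives. Form the $g_l$ as before and set every $y_r=0$. Equation (1) still holds, so the resulting polynomials are independent. They lie in the span of the products $\prod_r(1+x_r)^{p_r}$ in which, for some $c\in\mathcal C$, each exponent $p$ occurs exactly $c_p$ times. The sum counts these products. $\square$

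The theorem and Corollary 1 hold with the same proofs for any number of sets of variables, with $\nu\subseteq\mu$ finite downward-closed subsets of $\mathbb N^d$.

## Appendix. The basis in one set of variables

For completeness we also prove [1, Theorem 4.1]. The independence argument follows Aval's idea of separating diagrams by the depths of their holes. From now on, $\mu\setminus\nu$ is the shadow of $(i,j)$.

**Bases without holes.** For each Ferrers diagram $\lambda$ of size $n$, fix a set $\mathcal B_\lambda$ of $n!/\lambda!$ operators $\partial^\alpha$ whose values on $\Delta_\lambda$ form a basis of $M_\lambda(X)$. Aval takes these sets from [3]. Any choice will do, and the following standard recursion provides one.

For each nonempty row $p$ of $\lambda$, put $q=\lambda_p-1$. Remove the top cell $(p',q)$ of column $q$ to get a Ferrers diagram $\lambda^{(p)}$. Take the operators $\partial_{x_n}^{p'-p}\partial_{y_n}^{q}B$ with $B\in\mathcal B_{\lambda^{(p)}}$.

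Apply one of them to $\Delta_\lambda$, expanded along its last matrix row. By counting $y$-degrees, only the cells of column $q$ contribute. The result is a nonzero multiple of $x_n^p\,B\Delta_{\lambda^{(p)}}$ plus terms of lower degree in $x_n$. By induction, these polynomials are independent and free of the $y$ variables. Their number is $\sum_p (n-1)!\,\lambda_p/\lambda!=n!/\lambda!$, so they form a basis by Corollary 2 with $\nu=\mu=\lambda$.

**Aval's diagrams.** Given $c\in\mathcal C$, circle the $k$ cells $(p,q)\in\mu$ with $q\ge c_p$. Call a cell of the shadow *available* if its right neighbour is circled or lies outside $\mu$. Every circled cell is available.

For each circled cell, lying in column $q$ with $l$ available cells below it, remove $(i+l,q)$ from $\mu$. The result is an admissible diagram $D_c$. It has the same column sizes as the Ferrers diagram $\lambda(c)$ whose row lengths are the $c_p$ in decreasing order.

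**Proposition.** *The polynomials $B\Delta_{D_c}$, for $c\in\mathcal C$ and $B\in\mathcal B_{\lambda(c)}$, form a basis of $M(X)$.*

*Proof.* They lie in $M(X)$ because $\Delta_{D_c}$ and $\Delta_{\lambda(c)}$ have the same $y$-degree. Their number is the bound in Corollary 2, so it suffices to prove independence.

A *hole* of a diagram $D$ is a cell outside $D$. Its *depth* is the number of cells of $D$ above it in its column. For $t\ge1$, let $\kappa_t(D)$ be the number of holes of depth at least $t$, and write $\kappa(D)=(\kappa_1(D),\kappa_2(D),\dots)$.

*(a) The sequences $\kappa(D_c)$ are distinct.* Scan the shadow by columns from right to left, reading each column from top to bottom. Call an uncircled available cell a *stop*. Each row has at most one stop.

Consider the hole made from a circled cell. Above it, $D_c$ has one cell for each stop above the circle, and one for each unavailable shadow cell in that column. A shadow cell is unavailable exactly when its row has a stop farther right. So the depth of the hole is the number of stops scanned before the circle. In particular, depths weakly increase along the scan.

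For $c\ne c'$, take the first scanned cell that is circled for only one of them. Say it is the $m$-th circle for $c$. The stops before it are the same for both, and it is itself a stop for $c'$. So the $m$-th smallest of the $k$ depths is larger for $c'$ than for $c$. Holes outside $\mu$ have depth $0$, and (a) follows.

*(b) Let $h_m$ be the complete symmetric polynomial of degree $m$ in $\partial_{x_1},\dots,\partial_{x_n}$. Then $h_m\Delta_D=0$ for $m>\kappa_1(D)$. For $m=\kappa_1(D)$, it is a nonzero multiple of $\Delta_{D'}$, where $D'$ has the same column sizes as $D$ and $\kappa_t(D')=\kappa_{t+1}(D)$ for all $t\ge 1$.*

Rescale the entries of $\Delta_D$ to $x_r^py_r^q/p!$. The operator $\sum_m w^mh_m=\prod_r(1-w\partial_{x_r})^{-1}$ replaces each such entry by
$$\sum_{b=0}^{p}w^{p-b}\,x_r^by_r^q/b!.$$
Let $p^-$ be the row of the next cell of $D$ below $(p,q)$, or $-1$ if there is none. Subtracting $w^{p-p^-}$ times the matrix column of that lower cell, working from the top cell down, restricts the sum to $p^-<b\le p$.

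So the determinant has degree $\sum_{(p,q)\in D}(p-p^--1)=\kappa_1(D)$ in $w$. Its top coefficient is a nonzero multiple of $\Delta_{D'}$, where $D'=\{(p^-+1,q):(p,q)\in D\}$. A column of $D$ occupying rows $p_1<\dots<p_e$ becomes one occupying rows $0,p_1+1,\dots,p_{e-1}+1$. This lowers every positive depth by one, proving (b).

*(c) Independence.* Suppose there is a nontrivial relation. Among the $c$ that occur in it, choose the one with $\kappa(D_c)$ lexicographically greatest, and apply $\prod_t h_{\kappa_t(D_c)}$. This operator commutes with every $B$. By (a) and (b), it kills every other $\Delta_{D_{c'}}$ that occurs, and it sends $\Delta_{D_c}$ to a nonzero multiple of $\Delta_{\lambda(c)}$. We obtain a nontrivial relation among the $B\Delta_{\lambda(c)}$ with $B\in\mathcal B_{\lambda(c)}$, a contradiction. $\square$
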